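\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathbb D}
\newcommand{\Pro}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\setlist[enumerate]{label=\textnormal{(\arabic*)}}

\title[The Bergman projection on product domains]{Weighted estimates of the
Bergman projection on product domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the optimal power of the Bekoll\'e-Bonami constant in the weighted
norm of the Bergman projection on the bidisc and the Hartogs triangle, for
weights with no product structure. On the bidisc,
\[\|P\|_{L^2(w)}\leq C\,\B_2(w)\log^{\beta}(e+\B_2(w)),\]
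and some logarithmic factor is necessary. The estimate holds on every product
of two simple domains and has an $L^p$ version. On a product of arbitrarily
many simple domains we obtain, up to logarithms, the exponent $4/3$ for scalar
weights and $3/2$ for matrix weights. Thus the exponent stays bounded as the
number of factors grows.

\medskip
\noindent{\bf AMS Classification Numbers}: 32A25, 32A36, 32A50, 42B20, 42B35
\end{abstract}

\section{Introduction}
This paper studies how the norm of the Bergman projection depends on the
weight when the domain is a Cartesian product and the weight is arbitrary.

Let $P$ be the Bergman projection of a bounded domain $\Omega$, with kernel
$K_\Omega$, and let $P^+$ be the integral operator with kernel $|K_\Omega|$.
Bekoll\'e and Bonami \cite{BB,Bek} showed that on the ball $P$ is bounded on
$L^p(w)$ exactly when
\begin{equation}\label{Bp}
\B_p(w):=\sup_{B}\,\langle w\rangle_B\langle w^{-1/(p-1)}\rangle_B^{p-1}<\infty,
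\end{equation}
where $B$ runs over the Carleson tents and $\langle\cdot\rangle_B$ is the
average over $B$. The sharp bound
\begin{equation}\label{one}
\|P\|_{L^p(w)}\lesssim \B_p(w)^{\max\{1,1/(p-1)\}}
\end{equation}
is due to Pott and Reguera \cite{PR} in one variable and to Rahm, Tchoundja and
Wick \cite{RTW} on the ball. Huo, Wagner and Wick \cite{HWW} proved it on
\emph{simple domains}. These are the smooth bounded domains which are strictly
pseudoconvex, or pseudoconvex of finite type in $\mathbb C^2$, or convex of
finite type, or decoupled of finite type \cite{McN}.

For a weight $W$ with values in the positive definite $d\times d$ matrices, put
$\|f\|_{L^2(W)}=\|W^{1/2}f\|_{L^2}$ and
\begin{equation}\label{B2}
\B_2(W):=\sup_B\big\|\langle W\rangle_B^{1/2}\langle W^{-1}\rangle_B^{1/2}\big\|^2.
\end{equation}
Aleman and Constantin \cite{AC} bounded $\|P\|_{L^2(W)}$ by a multiple of
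$\B_2(W)^{5/2}$ on the disc. Huo and Wick \cite{HW} reached the exponent $2$ on
simple domains, and Limani and Pott \cite{LP} reached $3/2$ on the half plane.
For the Hilbert transform the matrix exponent is exactly $3/2$ \cite{NPTV,DPTV}.

Much less is known for products, even for scalar weights on the bidisc. The
proofs of \eqref{one} use the fact that a dyadic maximal operator, taken with
respect to any measure, is bounded with a universal constant. This is false
for two parameters. The sharp estimates of Huo and Wick on the Hartogs triangle
\cite{HW20} rest on such a maximal inequality, which is available for weights
of product form. For general weights one can apply the one-factor theory in
each variable in turn. With $n$ factors this multiplies the exponent by $n$,
and we know of no better bound for $P$ in the literature.

From now on $\Omega=\Omega_1\times\dots\times\Omega_n$, where each $\Omega_i$ is
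a simple domain. A tent in $\Omega$ is a product of tents of the factors, as
defined in \cite[Section 2.2]{HW}; each factor counts as a tent in itself. We
define $\B_p(w)$ and $\B_2(W)$ by \eqref{Bp} and \eqref{B2}. Our main result
says that for two factors the second variable costs only a logarithm.

\begin{thm}\label{main}
Let $n=2$ and $1<p<\infty$. There are constants $C=C(\Omega,p)$ and
$\beta=\beta(p)$ such that for every weight $w$ with $\B_p(w)<\infty$,
\[\|P\|_{L^p(w)}\leq\|P^+\|_{L^p(w)}\leq
C\,\B_p(w)^{\max\{1,1/(p-1)\}}\log^\beta(e+\B_p(w)).\]
\end{thm}

On the bidisc the power of $\B_p(w)$ is optimal, as weights depending on one
variable show \cite{PR,RTW}. The theorem transfers to the Hartogs triangle; see
Section \ref{remarks}. The next result shows that \eqref{one} itself fails.

\begin{thm}\label{lower}
Let $\Omega=\D^n$ with $n\geq2$. There is $c>0$ such that, for some arbitrarily
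large numbers $Q$, there are weights $w$ with $\B_2(w)\leq Q$ and
\[\|P\|_{L^2(w)}\geq c\,Q(\log Q)^{(n-1)/2}.\]
\end{thm}

For any number of factors we obtain exponents that do not depend on $n$.

\begin{thm}\label{many}
Let $n\geq1$.
\begin{enumerate}
\item For every $d\times d$ matrix weight $W$ with $\B_2(W)<\infty$,
\[\|P\|_{L^2(W)}\leq C(\Omega)\sqrt d\;\B_2(W)^{3/2}\log^{n-1}(e+\B_2(W)).\]
\item For $1<p<\infty$ and every scalar weight $w$ with $\B_p(w)<\infty$,
\[\|P^+\|_{L^p(w)}\leq C(\Omega,p)\,\B_p(w)^{\frac43\max\{1,1/(p-1)\}}
\log^{\beta(n,p)}(e+\B_p(w)).\]
\end{enumerate}
\end{thm}

For $n=1$, part (1) is the estimate of \cite{LP} on the domains of \cite{HW};
the point here is the case $n\geq2$. We do not determine the optimal scalar
exponent for $n\geq3$.

Our approach has three steps. After dyadic domination, $P^+$ becomes a sum over
triples $(y,I,x)$, where $x$ and $y$ are vertices of a product of trees and $I$
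is a common ancestor.
\begin{enumerate}
\item The weight of a tent is concentrated on the descendants whose depths
lie in a hyperbolic cross (Lemma \ref{cross}). This already gives the matrix
estimate. The one-parameter decay of deep layers is also used in \cite{LP}.
\item We send each triple through an intermediate vertex, which lies on the
side of $y$ in some coordinates and on the side of $x$ in the others. This
factors the operator into two averaging steps, each of norm $\B_2(w)^{1/2}$,
times a combinatorial loss (Lemma \ref{route}).
\item We regard the triple as random and express the loss through conditional
information. In each coordinate, one of the two sides nearly determines the
ancestor (Lemma \ref{dich}). This is related to the fact that the estimate of
Hyt\"onen and Lacey \cite{HL} contains the sum of two $A_\infty$ constants
rather than their product. For $n=2$ it forces one of the four choices of
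sides to have only a logarithmic loss.
\end{enumerate}

Section 2 collects the dyadic structure and some facts on information. Section
3 treats the hyperbolic cross and matrix weights. Section 4 introduces the
random triple, and Section 5 proves the scalar upper bounds. Section 6 proves
Theorem \ref{lower}, and Section 7 contains remarks.

We write $|E|$ for the Lebesgue measure of $E$ and $W(E)=\int_EW\,dV$. The
constants implicit in $\lesssim$ and $\approx$ may depend on $\Omega$ and $p$,
but not on the weight or on $d$.

\section{Preliminaries}
\subsection{Dyadic tents}
In a rooted tree, $\ell(I)$ is the distance from the vertex $I$ to the root,
and $J\leq I$ means that $J$ is $I$ or a descendant of $I$. We use only the
following facts about simple domains. They come from McNeal's kernel estimates
and the dyadic construction in \cite{HWW}; see also \cite[Sections 2 and 3]{HW},
and \cite{RTW} for the ball.

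\begin{lem}\label{dyadic}
For a simple domain $\Omega_i$ there are $c\in(0,1)$ and finitely many rooted
trees $\T_i$, in which each vertex $I$ has finitely many children and carries a
kube $K_I$ and a dyadic tent $\hat K_I$, such that:
\begin{enumerate}
\item in each tree the kubes partition $\Omega_i$, and
$\hat K_I=\bigcup_{J\leq I}K_J$;
\item $|K_I|\geq c|\hat K_I|>0$;
\item each $\hat K_I$ lies in a tent of comparable volume;
\item $|K_{\Omega_i}(z;\bar\zeta)|\lesssim\sum_{\T_i}\sum_{I\in\T_i}
|\hat K_I|^{-1}1_{\hat K_I}(z)1_{\hat K_I}(\zeta)$.
\end{enumerate}
\end{lem}

Put $m(I)=|\hat K_I|$. By (2), the children of $I$ have total volume at most
$(1-c)m(I)$. Hence in each tree
\begin{equation}\label{sparse}
\sum_{J\leq I,\ \ell(J)\geq\ell(I)+k}m(J)\leq c^{-1}(1-c)^km(I).
\end{equation}

\subsection{Products of trees}
Choose one tree for each factor, with a common $c$, and set
$\T=\T_1\times\dots\times\T_n$, ordered coordinatewise. For $I\in\T$, let
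$K_I$, $\hat K_I$ and $m(I)$ be the products of the corresponding objects in
the factors. Then $|K_I|\geq c^nm(I)$. For $x\leq I$ put
\[\nu(x,I)=\prod_{i=1}^n\big(1+\ell(x_i)-\ell(I_i)\big).\]
The Bergman kernel of $\Omega$ is the product of the kernels of the factors. So
$|K_\Omega|$ is dominated by a finite sum of the kernels of the operators
\[Tf=\sum_{I\in\T}\langle f\rangle_{\hat K_I}1_{\hat K_I},\]
and we may fix $\T$. In Sections 3--5, $Q$ denotes the supremum in \eqref{Bp}
or \eqref{B2} taken over the sets $\hat K_I$, and $L=\log(e+Q)$. By Lemma
\ref{dyadic}(3), $1\leq Q\lesssim\B_p(w)$ or $1\leq Q\lesssim\B_2(W)$,
respectively.

\subsection{Conditional information}
Let $\xi,\zeta$ be random variables with finitely many values. We write
$p(\xi\mid\zeta)$ for the conditional probability of the observed value of
$\xi$ given the observed value of $\zeta$, and put
\[h(\xi\mid\zeta)=-\log p(\xi\mid\zeta)\geq0.\]
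This is a random variable; we do not take its expectation. The following facts
are standard in information spectrum methods \cite{Han}.

\begin{lem}\label{info}
Let $0<\epsilon<1$ and $t=\log(1/\epsilon)$.
\begin{enumerate}
\item $h(\xi,\vartheta\mid\zeta)=h(\vartheta\mid\zeta)+h(\xi\mid\zeta,\vartheta)$.
If $\xi$ and $\vartheta$ are independent given $\zeta$, then
$h(\xi\mid\zeta,\vartheta)=h(\xi\mid\zeta)$.
\item $h(\xi\mid\zeta,\vartheta)\leq h(\xi\mid\zeta)+t$ outside an event of
probability at most $\epsilon$.
\item Suppose that on an event $\Gamma$, $\xi$ takes at most $N$ values for
each value of $\zeta$. Then $h(\xi\mid\zeta)\leq\log N+t$ on $\Gamma$, outside
an event of probability at most $\epsilon$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is the definition of conditional probability. Parts (2) and (3) follow
from Markov's inequality, because
$\mathbb E[p(\xi\mid\zeta)/p(\xi\mid\zeta,\vartheta)]\leq1$ and
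$\mathbb E[1_\Gamma/p(\xi\mid\zeta)]\leq N$.
\end{proof}

\section{The hyperbolic cross and matrix weights}
Given $A\geq1$ and an integer $a\geq1$, let $E_{I,a}$ be the union of the kubes
$K_x$ with $x\leq I$ and $2^{a-1}A<\nu(x,I)\leq2^aA$. Let $E_{I,0}$ be the
union of those with $\nu(x,I)\leq A$. These sets partition $\hat K_I$.

\begin{lem}\label{cross}
Let $\Sigma$ be an integrable function with positive semidefinite values such
that $\Sigma(\hat K_I)\leq A\,\Sigma(K_I)$ for all $I\in\T$. Put
$\eta_a=\exp(-c_12^{a/n})$, where $c_1=c_1(n)>0$ is small enough.
\begin{enumerate}
\item $\Sigma(E_{I,a})\leq C(n)\,\eta_a\Sigma(\hat K_I)$.
\item For fixed $a$, each point lies in at most
$C(n)2^a(1+a)^{n-1}A\log^{n-1}(e+A)$ of the sets $E_{I,a}$.
\end{enumerate}
\end{lem}
\begin{proof}
The hypothesis gives $\sum_{J\leq I}\Sigma(\hat K_J)\leq A\,\Sigma(\hat K_I)$.
Applying this $j$ times, we get
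\[\sum_{J_j\leq\dots\leq J_1\leq I}\Sigma(\hat K_{J_j})\leq A^j\Sigma(\hat K_I).\]
Let $x\leq I$ and $d_i=\ell(x_i)-\ell(I_i)$. On the left, $\Sigma(K_x)$ is
counted $\prod_i\binom{d_i+j}{j}\geq(\nu(x,I)/j^n)^j$ times. Thus
$\Sigma(E_{I,a})\leq(j^n2^{1-a})^j\Sigma(\hat K_I)$ for $a\geq1$. For $a\geq2$
take $j=\lfloor2^{(a-2)/n}\rfloor$; the factor is then at most $2^{-j}$. This
proves (1), which is trivial for $a\leq1$.

An ancestor of $x$ is determined by its levels, and at most
$N(1+\log N)^{n-1}$ tuples of $n$ positive integers have product at most $N$.
This proves (2).
\end{proof}

Let $W$ be a matrix weight with $Q<\infty$. Recall that
$\langle W\rangle_E\geq\langle W^{-1}\rangle_E^{-1}$ for every set $E$ of
positive measure \cite[Corollary 3.3]{TV}. The definition of $Q$ says that
$\langle W\rangle_{\hat K_I}\leq Q\langle W^{-1}\rangle_{\hat K_I}^{-1}$. Hence
\[W(K_I)\geq|K_I|^2\big(W^{-1}(K_I)\big)^{-1}
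\geq c^{2n}m(I)^2\big(W^{-1}(\hat K_I)\big)^{-1}\geq c^{2n}Q^{-1}W(\hat K_I).\]
So Lemma \ref{cross} applies to $W$, and by symmetry to $W^{-1}$, with
$A=c^{-2n}Q$. With this $A$, set
\[\Lambda_{a,b}(f,g)=\sum_{I\in\T}\frac1{m(I)}\int_{E_{I,b}}\int_{E_{I,a}}
|\langle f(\zeta),g(z)\rangle|\,dV(\zeta)\,dV(z).\]

\begin{prop}\label{pieces}
$\Lambda_{a,b}(f,g)\lesssim\sqrt d\,(\eta_a\eta_b)^{1/4}Q^{3/2}L^{n-1}
\|f\|_{L^2(W)}\|g\|_{L^2(W^{-1})}$.
\end{prop}
\begin{proof}
Put $F=W^{1/2}f$ and $G=W^{-1/2}g$. Then
\[|\langle f(\zeta),g(z)\rangle|\leq
\big(\tr W(z)W^{-1}(\zeta)\big)^{1/2}|F(\zeta)||G(z)|.\]
By Lemma \ref{cross}(1),
\[\tr W(E_{I,b})W^{-1}(E_{I,a})\lesssim\eta_a\eta_b\tr W(\hat K_I)W^{-1}(\hat K_I)
\leq d\,\eta_a\eta_b\,Q\,m(I)^2.\]
The Cauchy--Schwarz inequality now gives
\[\Lambda_{a,b}(f,g)\lesssim(d\,\eta_a\eta_bQ)^{1/2}
\Big(\sum_I\|F\|_{L^2(E_{I,a})}^2\Big)^{1/2}
\Big(\sum_I\|G\|_{L^2(E_{I,b})}^2\Big)^{1/2}.\]
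Apply Lemma \ref{cross}(2), and note that $\eta_a^{1/2}2^a(1+a)^{n-1}$ is
bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}(1)]
By Lemma \ref{dyadic}(4), $|\int\langle Pf,g\rangle\,dV|$ is dominated by the
sum of $\sum_{a,b}\Lambda_{a,b}(f,g)$ over the finitely many choices of $\T$.
Sum the estimate of Proposition \ref{pieces} and use duality.
\end{proof}

The same lemma controls the maximal operator
$\mathcal Mf=\sup_I\langle|f|\rangle_{\hat K_I}1_{\hat K_I}$.

\begin{lem}\label{maximal}
For $1<p<\infty$ and a scalar weight $w$,
$\|\mathcal M\|_{L^p(w)}\lesssim Q^{1/(p-1)}L^{(n-1)/p}$.
\end{lem}
\begin{proof}
Let $\sigma=w^{-1/(p-1)}$. We have $|K_I|^p\leq w(K_I)\sigma(K_I)^{p-1}$ and
$w(\hat K_I)\sigma(\hat K_I)^{p-1}\leq Qm(I)^p$. So Lemma \ref{cross} applies
to $\sigma$ with $A\approx Q^{1/(p-1)}$. Replace the supremum in $\mathcal M$
by an $\ell^p$ sum. Minkowski's and H\"older's inequalities then give
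\begin{align*}
\|\mathcal Mf\|_{L^p(w)}&\leq\sum_a\Big(\sum_I
\frac{w(\hat K_I)\sigma(E_{I,a})^{p-1}}{m(I)^p}\int_{E_{I,a}}|f|^pw\,dV\Big)^{1/p}\\
&\lesssim(QAL^{n-1})^{1/p}\|f\|_{L^p(w)}.
\end{align*}
Finally $(QA)^{1/p}\approx Q^{1/(p-1)}$.
\end{proof}

\section{A random triple and its properties}
In this section $p=2$, the weight $w$ is scalar, and $\sigma=w^{-1}$.

\subsection{Reduction to finite trees}
For nonnegative functions $f,g$ on $\T$, put
\[\Lambda=\sum_{I}\ \sum_{x,y\leq I}\frac{f(y)g(x)}{m(I)},\qquad
\|f\|^2=\sum_y\frac{f(y)^2}{\sigma(K_y)},\qquad
\|g\|^2=\sum_x\frac{g(x)^2}{w(K_x)}.\]
Here $f(y)$ stands for the integral over $K_y$ of a nonnegative function in
$L^2(w)$. The least norm of such a function is $\|f\|$, attained by
$\sum_yf(y)\sigma1_{K_y}/\sigma(K_y)$. The same applies to $g$ and
$L^2(\sigma)$. So $\|T\|_{L^2(w)}$ is the best constant in
$\Lambda\leq C\|f\|\|g\|$.

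Call a triple $(y,I,x)$ \emph{short} if $\nu(y,I)\leq D$ and $\nu(x,I)\leq D$.
Sum Proposition \ref{pieces} over the pairs with $\max\{2^a,2^b\}\geq CL^n$.
This shows that we can choose an integer $D\lesssim QL^n$, independent of $f$
and $g$, such that
\begin{equation}\label{long}
\text{the triples that are not short contribute at most $\|f\|\|g\|$ to $\Lambda$.}
\end{equation}

Cut the tree $\T_i$ just above every level congruent to $0$ modulo $2D$, or
just above every level congruent to $D$. Either choice splits $\T_i$ into
finite subtrees with at most $2D$ levels. If $(y,I,x)$ is short, one of the two
choices leaves $y_i,I_i,x_i$ in the same subtree. We call a product of $n$ such
subtrees a \emph{block}. For each of the $2^n$ ways of cutting, the blocks are
disjoint. By the Cauchy--Schwarz inequality it suffices to estimate the sum
over the triples in a single block.

From now on all vertices belong to one block, $f$ and $g$ are supported there,
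and $\Lambda$ is the sum over the triples of the block. We may assume
$\|f\|=\|g\|=1$ and $\Lambda\geq2$.

\subsection{The probability measure}
Choose a triple $(y,I,x)$, with $x,y\leq I$, at random with probability
$f(y)g(x)/(\Lambda m(I))$. By \eqref{long} it is short with probability at
least $1/2$. By the pigeonhole principle there are powers of two $N_i,M_i$ with
\begin{equation}\label{vol}
\prod_iN_i\leq D,\qquad\prod_iM_i\leq D,
\end{equation}
such that the event
\[\Gamma=\big\{N_i\leq1+\ell(y_i)-\ell(I_i)<2N_i\ \text{ and }\
M_i\leq1+\ell(x_i)-\ell(I_i)<2M_i\ \text{ for all }i\big\}\]
satisfies $\Pro(\Gamma)\gtrsim L^{-2n}$. Put $\lambda_i=\log N_i$ and
$\mu_i=\log M_i$. For $U\subseteq\{1,\dots,n\}$ let
$\lambda(U)=\sum_{i\in U}\lambda_i$, define $\mu(U)$ likewise, and write
$I_U=(I_i)_{i\in U}$.

We add a random point on the path from $I_i$ to $y_i$, and one on the path from
$I_i$ to $x_i$. For a vertex $u$, let $u[k]$ be its ancestor on level $k$ if
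$k\leq\ell(u)$. If $k>\ell(u)$, let $u[k]$ be the formal symbol $(u,k)$,
regarded as a descendant of $u$ on level $k$. Choose $\tau_i$ uniformly in
$\{0,\dots,N_i-1\}$ and $\tau_i'$ uniformly in $\{0,\dots,M_i-1\}$,
independently of each other and of the triple. Set
\[y_i'=y_i[\ell(I_i)+\tau_i],\qquad x_i'=x_i[\ell(I_i)+\tau_i'].\]
On $\Gamma$ these are true vertices, with $y\leq y'\leq I$ and
$x\leq x'\leq I$.

The probability of $(y,y',I,x',x)$ is $\Lambda^{-1}f(y)g(x)$ times the product
over $i$ of $m(I_i)^{-1}$, of
\[1\{y_i'=y_i[\ell(y_i')]\}\cdot
N_i^{-1}1\{y_i'\leq I_i,\ \ell(y_i')-\ell(I_i)<N_i\},\]
and of the analogous expression for $x_i,x_i',M_i$. Apart from $f(y)$ and
$g(x)$, each factor involves only neighbors in one of the chains
\[y_i\ -\ y_i'\ -\ I_i\ -\ x_i'\ -\ x_i.\]
A \emph{cut} is a choice of one of $y_i',I_i,x_i'$ from each chain. The
factorization gives the \emph{Markov property}: given the values of a cut, the
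variables to its left are jointly independent of the variables to its right.

Let $\epsilon=\kappa L^{-2n-1}$ and $t=\log(1/\epsilon)$, where $\kappa>0$ is a
small constant. We call an event \emph{negligible} if its probability is
$\lesssim\epsilon\log(D/\epsilon)$, with a constant independent of $\kappa$. We
shall discard a number of negligible events that depends only on $n$. Since
$\log D\lesssim L$, we can fix $\kappa$ so that their union has probability at
most $\Pro(\Gamma)/2$.

\subsection{One side determines the ancestor}
\begin{lem}\label{dich}
Fix $i$, and let $\zeta$ consist of one of $y_j',I_j,x_j'$ for each $j\neq i$.
Outside a negligible event,
\[\min\{h(I_i\mid y_i',\zeta),\ h(I_i\mid x_i',\zeta)\}\leq t.\]
\end{lem}
\begin{proof}
Condition on a value of $\zeta$ and drop the index $i$. Sum out the variables
of the other chains on each side of $\zeta$. We find that $(y,I,x)$ has the law
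$F(y)G(x)/(Zm(I))$ on a single tree with at most $2D$ levels, for some
$F,G\geq0$ and a normalizing constant $Z$. The variables $y',x'$ are obtained
from it as before. Put
\[F_I=\frac1{m(I)}\sum_{y\leq I}F(y),\qquad G_I=\frac1{m(I)}\sum_{x\leq I}G(x).\]
Then $I$ has the law $F_IG_Im(I)/Z$. Given $x'$, the possible values of $I$ are
ancestors of $x'$, and their probabilities are proportional to $F_I$. Given
$y'$, the probabilities are proportional to $G_I$.

Choose a positive integer $k\lesssim\log(D/\epsilon)$ with
$D(1-c)^k\leq\epsilon$. Call $I$ \emph{$F$-fresh} if $F_I>2F_J$ for every
ancestor $J$ at least $k$ levels above $I$. Define $G$-fresh in the same way.

Suppose $I$ is neither. Then it has ancestors $J,J'$, both at least $k$ levels
above it, with $F_I\leq2F_J$ and $G_I\leq2G_{J'}$. In a tree $J$ and $J'$ are
comparable. By \eqref{sparse}, the vertices $I$ for which $J\leq J'$ satisfy
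\begin{align*}
\sum_IF_IG_Im(I)&\lesssim(1-c)^k\sum_{J'}G_{J'}\sum_{J\leq J'}F_Jm(J)\\
&\leq2D(1-c)^k\sum_{J'}G_{J'}F_{J'}m(J')\leq2\epsilon Z.
\end{align*}
The case $J'\leq J$ is symmetric. So outside an event of probability
$\lesssim\epsilon$, the vertex $I$ is $F$-fresh or $G$-fresh.

Now fix $x'$. Consider its $F$-fresh ancestors whose levels lie in one residue
class modulo $k$. Along them $F_I$ more than doubles at each step downward.
Hence those numbers $p(I\mid x')$ among them which are less than $\epsilon$ add
up to at most $2\epsilon$. Therefore
\[\Pro\big(I\text{ is $F$-fresh and }h(I\mid x')>t\big)\leq2k\epsilon.\]
The same holds for $G$ and $y'$. These bounds do not depend on the value of
$\zeta$, and the lemma follows.
\end{proof}

\subsection{Factoring through an intermediate vertex}
For $U\subseteq\{1,\dots,n\}$, let $z^U$ be the cut with coordinates $y_i'$ for
$i\in U$ and $x_i'$ for $i\notin U$. Put
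\begin{gather}
r_U=h(I_U\mid y'),\qquad s_U=h(I_U\mid x'),\notag\\
\Delta_U=r_{U^c}+s_U+h(I_U\mid z^U)+h(I_{U^c}\mid z^U)-\lambda(U)-\mu(U^c).
\label{Delta}
\end{gather}

\begin{lem}\label{route}
There is an event $\Gamma_0\subseteq\Gamma$, with $\Gamma\setminus\Gamma_0$
negligible, such that for every $U$,
\[\Lambda\;\mathbb E\big[1_{\Gamma_0}e^{-\Delta_U/2}\big]\lesssim Q/\epsilon.\]
\end{lem}
\begin{proof}
Write $z=z^U$ and
\[R=(y_U',I_{U^c}),\qquad R^*=(I_U,x'_{U^c}).\]
On $\Gamma$ we have $y,z\leq R$ and $x,z\leq R^*$. Comparing coordinates gives
\begin{equation}\label{modular}
m(R)\,m(R^*)=m(I)\,m(z).
\end{equation}
Let $N=e^{\lambda(U)+\mu(U^c)}$ and
\[\Theta=N\big(p(R\mid y)\,p(R\mid z)\,p(R^*\mid x)\,p(R^*\mid z)\big)^{1/2}.\]

We first prove that $\Lambda\,\mathbb E[1_\Gamma\Theta]\lesssim Q$. Each
possible value of $(y,I,z,x)$ has probability $f(y)g(x)/(\Lambda m(I)N)$, and
$(R,R^*)$ determines $I$. By \eqref{modular},
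\[\Lambda\,\mathbb E[1_\Gamma\Theta]\leq\sum_zm(z)\Phi(z)\Psi(z),\]
where all sums run over true vertices,
\[\Phi(z)=\sum_{R\geq z}\frac{p(R\mid z)^{1/2}}{m(R)}
\sum_{y\leq R}p(R\mid y)^{1/2}f(y),\]
and $\Psi$ is defined in the same way from $R^*$, $x$ and $g$. Conditional
probabilities given an impossible value are taken to be zero. Since
$\sum_Rp(R\mid z)\leq1$, two applications of the Cauchy--Schwarz inequality give
\[\Phi(z)^2\leq\sum_{R\geq z}\frac{\sigma(\hat K_R)}{m(R)^2}
\sum_{y\leq R}p(R\mid y)\frac{f(y)^2}{\sigma(K_y)}.\]
Multiply by $w(K_z)$ and sum over $z$. Using
$w(\hat K_R)\sigma(\hat K_R)\leq Qm(R)^2$ and $\sum_Rp(R\mid y)\leq1$, we get
$\sum_zw(K_z)\Phi(z)^2\leq Q$. In the same way
$\sum_z\sigma(K_z)\Psi(z)^2\leq Q$. Finally
$m(z)\lesssim|K_z|\leq(w(K_z)\sigma(K_z))^{1/2}$, which proves the claim.

It remains to bound $\Theta$ from below. Clearly
$h(R\mid z)=h(I_{U^c}\mid z)$ and $h(R^*\mid z)=h(I_U\mid z)$. Next we expand
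$h(y',I_{U^c}\mid y)$ in two ways by the chain rule:
\[h(R\mid y)+h(y'_{U^c}\mid y,R)=h(y'\mid y)+h(I_{U^c}\mid y,y').\]
The second term on the left equals $\lambda(U^c)$, because $\tau_{U^c}$ is
uniform and independent of $(y,R)$. The last term equals $r_{U^c}$ by the
Markov property for the cut $y'$. On $\Gamma$, the variable $y'$ takes at most
$\prod_i2N_i$ values for each $y$. By Lemma \ref{info}(3), on $\Gamma$ and
outside a negligible event that does not depend on $U$,
\[h(R\mid y)\leq\lambda(U)+r_{U^c}+t+n\log2.\]
Symmetrically, $h(R^*\mid x)\leq\mu(U^c)+s_U+t+n\log2$. Let $\Gamma_0$ be the
part of $\Gamma$ where the two applications of Lemma \ref{info}(3) are valid.
There $\Theta\geq2^{-n}\epsilon\,e^{-\Delta_U/2}$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{many}(2)}
We keep the notation of Section 4. Discard from $\Gamma_0$ the exceptional
events of Lemma \ref{dich}, for all $i$ and $\zeta$. Also discard those of Lemma
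\ref{info}(2) and (3), for all choices of $\xi,\zeta,\vartheta$ among the
subcollections of the $3n$ variables $y_i',I_i,x_i'$. In part (3) we take the
whole sample space as the event. What remains is an event $\Gamma_1$ with
$\Pro(\Gamma_1)\gtrsim L^{-2n}$. Summing Lemma \ref{route} over $U$, we see that
\begin{equation}\label{goal}
\text{if }\ \min_U\Delta_U\leq\delta\ \text{ on }\Gamma_1,\quad\text{then}\quad
\Lambda\lesssim Q\,L^{2n}\epsilon^{-1}e^{\delta/2}.
\end{equation}

Fix a point of $\Gamma_1$. We write $X\preceq Y$ for $X\leq Y+C(n)t$, and call
a quantity \emph{small} if it is at most $t$. Given $y_i'$, the vertex $I_i$
has at most $N_i$ possible values. Given $x_i'$, it has at most $M_i$. Hence
\begin{equation}\label{count}
r_U\preceq\lambda(U),\qquad s_U\preceq\mu(U),\qquad
h(I_i\mid z^U)\preceq\begin{cases}\lambda_i,&i\in U,\\ \mu_i,&i\notin U.\end{cases}
\end{equation}

\subsection{Two factors}
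Let $n=2$. We show that $\min_U\Delta_U\preceq0$. Abbreviate $r_{\{i\}}$ to
$r_i$ and $r_{\{1,2\}}$ to $r_{12}$, and likewise for $s$. For
$\{i,j\}=\{1,2\}$ put
\begin{align*}
Y_i&=h(I_i\mid y_i',I_j),&\tilde Y_i&=h(I_i\mid y_i',x_j'),\\
X_i&=h(I_i\mid x_i',I_j),&\tilde X_i&=h(I_i\mid x_i',y_j').
\end{align*}
Lemma \ref{dich}, with $\zeta=I_j$, $x_j'$ and $y_j'$ in turn, shows that each
of the pairs
\begin{equation}\label{pairs}
(Y_i,X_i),\qquad(\tilde Y_i,s_i),\qquad(r_i,\tilde X_i)
\end{equation}
contains a small member.

The cut $(y_i',I_j)$ separates $I_i$ from $y_j'$, so $Y_i=h(I_i\mid y',I_j)$.
The chain rule and symmetry then give
\begin{equation}\label{chain}
r_{12}=r_j+Y_i,\qquad s_{12}=s_j+X_i.
\end{equation}
The cut $(y_i',x_j')$ separates $I_i$ from $I_j$, so
$\tilde Y_i=h(I_i\mid y_i',x_j',I_j)$. Lemma \ref{info}(2) and symmetry give
\begin{equation}\label{tilde}
\tilde Y_i\preceq Y_i,\qquad\tilde X_i\preceq X_i.
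\end{equation}
Finally, by \eqref{Delta} and \eqref{count},
\begin{equation}\label{four}
\Delta_{\{i\}}=r_j+s_i+\tilde Y_i+\tilde X_j-\lambda_i-\mu_j,\qquad
\Delta_{\{1,2\}}\preceq s_{12},\qquad\Delta_\emptyset\preceq r_{12}.
\end{equation}
By the first pair in \eqref{pairs}, one of three cases occurs.

\smallskip
\emph{Case 1: $X_i$ and $Y_j$ are small, where $\{i,j\}=\{1,2\}$.} Use
\eqref{tilde}, then \eqref{chain} in both orders, and then \eqref{count}:
\begin{align*}
\Delta_{\{i\}}&\preceq(r_j+Y_i)+(s_i+X_j)-\lambda_i-\mu_j
=r_{12}+s_{12}-\lambda_i-\mu_j\\
&=(r_i-\lambda_i)+Y_j+(s_j-\mu_j)+X_i\preceq0.
\end{align*}

\emph{Case 2: $X_1$ and $X_2$ are small.} If $s_1$ or $s_2$ is small, then
$s_{12}\preceq0$ by \eqref{chain}, and so $\Delta_{\{1,2\}}\preceq0$. Otherwise
$\tilde Y_1$ and $\tilde Y_2$ are small by \eqref{pairs}. Also
$\tilde X_1,\tilde X_2\preceq0$ by \eqref{tilde}. Then \eqref{four} and
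\eqref{count} give
\[\Delta_{\{1\}}+\Delta_{\{2\}}\preceq
\sum_{i=1}^2(r_i-\lambda_i)+\sum_{i=1}^2(s_i-\mu_i)\preceq0,\]
so one of $\Delta_{\{1\}},\Delta_{\{2\}}$ is $\preceq0$.

\smallskip
\emph{Case 3: $Y_1$ and $Y_2$ are small.} This is Case 2 with the roles of $x$
and $y$ exchanged.

\smallskip
Since $e^t\approx L^{2n+1}$, \eqref{goal} yields
\begin{equation}\label{L2two}
\|T\|_{L^2(w)}\lesssim QL^{\beta}\qquad(n=2)
\end{equation}
with an absolute constant $\beta$.

\subsection{Any number of factors}
By the chain rule and Lemma \ref{info}(2),
$h(I_S\mid z^U)\preceq\sum_{i\in S}h(I_i\mid z^U)$ for every set $S$. Together
with \eqref{count}, this gives $\Delta_U\preceq\sum_i\delta_i(U)$, where
\[\delta_i(U)=h(I_i\mid z^U)+\begin{cases}\mu_i-\lambda_i,&i\in U,\\
\lambda_i-\mu_i,&i\notin U.\end{cases}\]
We average over the sets $U$ that contain every $i$ with $\lambda_i>2\mu_i$ and
contain no $i$ with $\mu_i>2\lambda_i$.

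For an index of either of these two kinds, \eqref{count} gives
\[\delta_i(U)\preceq\min\{\lambda_i,\mu_i\}\leq(\lambda_i+\mu_i)/3.\]
For any other index $i$, pair each $U$ not containing $i$ with $U\cup\{i\}$.
The two cuts differ only in the $i$-th chain. By Lemma \ref{dich}, one of
$h(I_i\mid z^U)$ and $h(I_i\mid z^{U\cup\{i\}})$ is small. Hence
\[\tfrac12\big(\delta_i(U)+\delta_i(U\cup\{i\})\big)
\preceq\tfrac12\max\{\lambda_i,\mu_i\}\leq(\lambda_i+\mu_i)/3.\]
Summing over $i$ and using \eqref{vol}, we obtain
$\min_U\Delta_U\preceq\frac23\log D$. Since $D\lesssim QL^n$, \eqref{goal} gives
\begin{equation}\label{L2many}
\|T\|_{L^2(w)}\lesssim Q^{4/3}L^{\beta(n)}.
\end{equation}

\subsection{Other exponents}
We use the sharp form of Rubio de Francia extrapolation \cite{DGPP,Duo}. Let
$p>2$, let $Q$ be the dyadic $\B_p$ constant of $w$, and put
$\sigma=w^{-1/(p-1)}$. The dyadic $\B_{p'}$ constant of $\sigma$ is
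$Q^{1/(p-1)}$. So Lemma \ref{maximal} gives
$\Xi:=\|\mathcal M\|_{L^{p'}(\sigma)}\lesssim QL^{n-1}$.

Let $f,g\geq0$ with $\|g\|_{L^{p'}(\sigma)}=1$, and set
\[H=\sum_{k\geq0}(2\Xi)^{-k}\mathcal M^kg,\qquad\theta=\frac{p-2}{p-1},\qquad
v=H^\theta w^{1-\theta}.\]
Then $H\geq g$, $H>0$, $\|H\|_{L^{p'}(\sigma)}\leq2$ and
$\mathcal MH\leq2\Xi H$. On each $B=\hat K_I$, H\"older's inequality gives
\[\langle v\rangle_B\langle v^{-1}\rangle_B\leq
\langle H\rangle_B^\theta\langle w\rangle_B^{1-\theta}
\big(\operatorname*{ess\,inf}_BH\big)^{-\theta}\langle\sigma\rangle_B
\leq(2\Xi)^\theta Q^{1-\theta}\lesssim QL^{n-1}.\]
Also $H^2v^{-1}=H^{p'}\sigma$, and $\|f\|_{L^2(v)}\lesssim\|f\|_{L^p(w)}$ by
H\"older's inequality with exponent $p/2$. Therefore
\[\int_\Omega(Tf)g\,dV\leq\|Tf\|_{L^2(v)}\|H\|_{L^2(v^{-1})}
\lesssim\|T\|_{L^2(v)}\|f\|_{L^p(w)}.\]
Applying \eqref{L2two} and \eqref{L2many} to $v$, we see that both estimates
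hold on $L^p(w)$ for $p>2$, with a larger $\beta$. For $p<2$, the symmetry of
$T$ gives $\|T\|_{L^p(w)}=\|T\|_{L^{p'}(\sigma)}$, and $Q$ is replaced by
$Q^{1/(p-1)}$. Summing over the finitely many choices of $\T$ proves Theorem
\ref{main} and Theorem \ref{many}(2).\qed

\section{Proof of Theorem \ref{lower}}
In the disc we may take as tents the sets $\{z\in\D:|z-\zeta|<r\}$ with
$|\zeta|=1$ and $0<r\leq2$. This changes $\B_2(w)$ by a bounded factor.

Let $N$ be a large integer and $q=N^{n-1}$. For $1\leq j\leq N$ put
$\rho_j=2^{j+1-N}$, and partition $\D$ into the cells
\[S_1=\{|1-z|<\rho_1\},\qquad
S_j=\{\rho_{j-1}\leq|1-z|<\rho_j\}\quad(2\leq j\leq N).\]
For $k\in\{1,\dots,N\}^n$ let $S_k=\prod_iS_{k_i}$ and
$\omega_k=\prod_i\rho_{k_i}^2$, so that $|S_k|\approx\omega_k$. Define
\[\varphi(k)=(k_1\cdots k_n/q)^{1/n}.\]
Let $u(k)=e^{\varphi(k)}$, except that $u(\mathbf 1)=q$ at
$\mathbf 1=(1,\dots,1)$. Thus $u\geq e^\varphi$. The weight is
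\[w=\omega_k/u(k)\quad\text{on }S_k.\]

We first show that $\B_2(w)\lesssim q$. Let $B=\prod_iB_i$ be a tent, and let
$k_i$ be the largest index of a cell that meets $B_i$. If the radius of $B_i$
is at least $\rho_{k_i}/8$, then $|B_i|\gtrsim\rho_{k_i}^2$. Otherwise $B_i$
meets no cell of index less than $k_i-1$. In both cases
$|S_j\cap B_i|/|B_i|\lesssim\rho_j^2/\rho_{k_i}^2$ for $j\leq k_i$. Hence
\begin{equation}\label{avg}
\langle w\rangle_B\lesssim\frac1{\omega_k}\sum_{l\leq k}\frac{\omega_l^2}{u(l)},
\qquad\langle w^{-1}\rangle_B\lesssim\frac1{\omega_k}\sum_{l\leq k}u(l),
\end{equation}
where $l\leq k$ is meant coordinatewise.

A product of $n-1$ coordinates is at most $q$. Therefore $\varphi$ is
$1$-Lipschitz in each coordinate, and $\varphi(k)\leq k_i$ for every $i$.
Lowering a coordinate of $l$ by one divides $\omega_l^2$ by $16>e$. So the
first sum in \eqref{avg} is $\lesssim\omega_k^2e^{-\varphi(k)}$. For the second
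sum, the inequality of arithmetic and geometric means gives
\[\varphi(l)\leq\varphi(k)-\sum_i\frac{\varphi(k)(k_i-l_i)}{nk_i}.\]
Summing geometric series, we get
\[\sum_{l\leq k}e^{\varphi(l)}\leq
e^{\varphi(k)}\prod_i\Big(1+\frac{nk_i}{\varphi(k)}\Big)
\leq(n+1)^ne^{\varphi(k)}\frac{k_1\cdots k_n}{\varphi(k)^n}
=(n+1)^nq\,e^{\varphi(k)}.\]
The exceptional value $u(\mathbf 1)$ adds at most $q$. This proves
$\B_2(w)\lesssim q$.

Let $b=1-\rho_1/2$, and let $E\subset S_{\mathbf 1}$ be the polydisc with center
$(b,\dots,b)$ and radius $\rho_1/4$. Then $|E|\approx\omega_{\mathbf 1}$ and
$\|1_E\|_{L^2(w)}^2\approx\omega_{\mathbf 1}^2/q$. By the mean value property,
\[|P1_E(z)|=\pi^{-n}|E|\prod_i|1-bz_i|^{-2}\gtrsim\omega_{\mathbf 1}/\omega_k
\qquad(z\in S_k).\]
It follows that
\[\|P\|_{L^2(w)}^2\gtrsim q\sum_k\frac1{u(k)}
\gtrsim q\cdot\#\{k\neq\mathbf 1:k_1\cdots k_n\leq q\}.\]
Choose $k_1,\dots,k_{n-1}$ in $[N^{1-1/(n-1)},N]$. Then $q/(k_1\cdots k_{n-1})$
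lies in $[1,N]$, and the number of admissible values of $k_n$ is at least half
of it. Summing over $k_1,\dots,k_{n-1}$ shows that the cardinality above is
$\gtrsim q(\log q)^{n-1}$. Thus $\|P\|_{L^2(w)}\gtrsim q(\log q)^{(n-1)/2}$,
and the theorem follows with $Q=Cq$.\qed

\section{Remarks}\label{remarks}
\paragraph{1} Let $\mathbb H=\{|z_1|<|z_2|<1\}$ be the Hartogs triangle. The map
$\Phi(\zeta)=(\zeta_1\zeta_2,\zeta_2)$ is biholomorphic from
$\D\times(\D\setminus\{0\})$ onto $\mathbb H$, and the former domain has the
same Bergman space as $\D^2$. The operator $f\mapsto\zeta_2\,(f\circ\Phi)$
intertwines the two Bergman projections. It maps $L^p(\mathbb H,w)$
isometrically onto $L^p(\D^2,\tilde w)$, where
$\tilde w=|\zeta_2|^{2-p}\,w\circ\Phi$. Hence Theorem \ref{main}, and Theorem
\ref{lower} with $n=2$, hold on $\mathbb H$ with the constant $\B_p(\tilde w)$.

\smallskip
\paragraph{2} Only the size of the Bergman kernel enters the upper bounds. In
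particular Theorem \ref{many}(1) holds for $P^+$ on $L^2(W)$, an estimate left
open in \cite[Section 6]{HW} and proved for the half plane in \cite{LP}.

\smallskip
\paragraph{3} Three questions remain. On $\D^n$ with $n\geq3$, our results place
the optimal exponent of $\B_2(w)$ in $[1,4/3]$, and we do not know its value. On
the bidisc, the optimal power of the logarithm at $p=2$ is at least $1/2$, and
we have not tried to minimize $\beta$. Finally, for matrix weights we prove no
lower bound beyond the scalar one in Theorem \ref{lower}.

\end{document}
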